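\documentclass[10pt,reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{tikz-cd}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{notation}[lemma]{Notation}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\newtheorem{construction}[lemma]{Construction}
\newtheorem{question}[lemma]{Question}

\DeclareMathOperator{\THH}{THH}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\TC}{TC}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
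\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tw}{Tw}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\FF}{\mathbf F}
\newcommand{\NN}{\mathbf N}
\newcommand{\PP}{\mathbf P}
\newcommand{\QQ}{\mathbf Q}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\Sph}{\mathbf S}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}

\begin{document}

\title{On the failure of flat hyperdescent for the cotangent complex}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{13D03, 18F10, 19D55, 14F20}

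\begin{abstract}
We prove that the cotangent complex, its exterior powers and (topological) Hochschild homology are not hypercomplete as sheaves for the flat topology, so that their Postnikov towers in the fpqc topos do not converge to them. This gives a negative answer to a question of Bhatt, Morrow and Scholze. The main step is to show that in characteristic $p$, every class of positive degree in topological Hochschild homology dies on a finite flat cover once it is multiplied by a suitable nonzero constant.
\end{abstract}

\maketitle

\section{Introduction}

Bhatt \cite{Bha12} and Bhatt--Morrow--Scholze \cite[Thm.~3.1, Cor.~3.4]{BMS2} proved that the exterior powers of the cotangent complex, Hochschild homology and topological Hochschild homology are sheaves for the fpqc topology. This theorem is the starting point for the computation of these invariants by descent, and in particular for the motivic filtrations of \cite{BMS2}. The sheaves in question are unbounded, so descent for \v{C}ech covers does not guarantee that they are controlled by their homotopy sheaves. That requires the following stronger property.

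\begin{definition}\label{def:hyper}
A sheaf of spectra $\cF$ on a site is a \emph{hypersheaf} if every map to $\cF$ from a presheaf whose homotopy sheaves all vanish is null. Equivalently, $\cF$ satisfies descent for all hypercovers (see \cite{DHI}, \cite[\S~6.5.3]{HTT} and \cite[\S~2]{CM}).
\end{definition}

The fpqc topos is replete in the sense of Bhatt--Scholze \cite[\S~3]{BS}, and Mondal--Reinecke \cite{MR} showed that hypersheaves on a replete topos form a Postnikov complete $\infty$-topos; see \cite{AB} for a generalization. Thus an fpqc sheaf is the limit of its Postnikov tower exactly when it is a hypersheaf. To apply this to the sheaves above, one has to settle the following problem, which was left open in \cite[\S~3]{BMS2}.

\begin{question}\label{question}
Are the fpqc sheaves $\wedge^w L$, $\HH$ and $\THH$ hypersheaves?
\end{question}

The answer is positive after restricting to quasisyntomic $\FF_p$-algebras, because each $\wedge^wL$ is uniformly bounded there. In other topologies, hyperdescent for invariants of this kind is known to be delicate. Clausen--Mathew \cite{CM} prove \'etale hyperdescent results for $K$-theory under finiteness assumptions, while a failure of hyperdescent for telescopically localized $K$-theory underlies \cite{BHLS}. Sheaves on a replete topos need not be hypersheaves, as is shown in \cite{MR} with a site from \cite{DHI} that was designed for this purpose. We show that the same thing happens for the cotangent complex.

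\begin{maintheorem}\label{thmA}
Let $B$ be a ring which is not a $\QQ$-algebra, for example $\ZZ$ or $\FF_p$. Then none of the functors
\[ \wedge^wL_{-/B}\ \ (w\ge 1),\qquad \HH(-/B),\qquad \THH,\qquad \TC^- \]
on $B$-algebras is a hypersheaf for the fpqc topology, or even for the fppf topology.
\end{maintheorem}

We deduce this from a statement about individual classes. By a \emph{free cover} of a ring $T$ we mean a $T$-algebra which is free of finite positive rank as a $T$-module.

\begin{maintheorem}\label{thmB}
Let $T$ be an $\FF_p$-algebra and let $\xi\in\THH_j(T)$ with $j>0$. Then there are a finite $\FF_p$-algebra $A$, a nonzero element $a\in A$ and a free cover $T\otimes_{\FF_p}A\to T'$ such that $a\xi=0$ in $\THH_j(T')$.
\end{maintheorem}

\begin{remark}
The constant $a$ cannot be omitted: the B\"okstedt class in $\THH_2(\FF_p)$ survives in every nonzero $\FF_p$-algebra, as one sees by mapping to a perfect field. The hypothesis on the characteristic cannot be omitted either. For a free cover of $\QQ$-algebras, the transfer shows that the induced map on Hochschild homology is injective.
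\end{remark}

The difficulty in Theorem~\ref{thmB} is to produce covers that are flat. For classes of degree $1$ it is enough to extract $p$-th roots. Frobenius kills the entire cotangent complex, but it is not flat on singular rings. Our construction has three steps.

First, we multiply $\xi$ by the fundamental class in the local cohomology of an affine space, and write the product as a trace attached to a vector bundle on the punctured affine space over $T$ (Corollary~\ref{cor:bundle}). This reduces the problem to killing the trace map of the tautological bundle on the punctured cone $Z$ over a Grassmannian. We must do so with a sheaf of algebras which is a \emph{trivial} vector bundle on $Z$, since only then does its pullback extend to a free cover across the puncture.

Second, a power of Frobenius kills this trace map up to a constant. The Frobenius pushforward of the structure sheaf is not a trivial bundle, but it has a nilpotent thickening which is. We show that the classes created by a nilpotent thickening can be killed on each affine open, again up to a constant, by thickening further (Proposition~\ref{prop:filtered}).

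Third, these local thickenings can be extended to all of $Z$ while keeping the underlying bundle trivial (Lemma~\ref{lem:lattice}). This uses the theorem of Andersen and Haboush that the Steinberg line bundle on a flag variety has trivial Frobenius pushforward.

Collecting all the constants of Theorem~\ref{thmB} into one module gives the following uniform statement.

\begin{corollary}[Proposition~\ref{prop:module}]
There are a countable $\FF_p$-algebra $A_\infty$ and a nonzero flat $A_\infty$-module $W$ such that for all $j>0$, the presheaf $T\mapsto \THH_j(T)\otimes_{A_\infty}W$ on $A_\infty$-algebras has vanishing fppf sheafification.
\end{corollary}

\begin{remark}
The rings on which we detect the failure of hyperdescent are not Noetherian. We do not settle Question~\ref{question} for the fpqc topology on $\QQ$-algebras.
\end{remark}

\subsection*{Conventions}
We fix a prime $p$ and write $k=\FF_p$. Rings are commutative and discrete, apart from the sphere spectrum $\Sph$ and the ring spectra built from it below. Tensor products of modules are derived, and an unadorned $\otimes$ is taken over $k$. Big sites are cut off at a sufficiently large cardinal, as in \cite[Ex.~3.1.7]{BS}.

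\section{Traces in topological Hochschild homology}

In this section we express an arbitrary class in $\THH$ as a trace, in two different ways. We first list the standard facts that we need.

\begin{notation}\label{not:thh}
For an $\mathbf E_\infty$-ring $T$ and a $T$-bimodule $M$, put $\THH(T,M)=M\otimes_{T\otimes_\Sph T}T$. We view it as a $T$-module through the last factor.
\begin{enumerate}[(a)]
\item For a ring $T$ there is a natural splitting $\THH(T)=T\oplus\Theta(T)$, where $\Theta(T)=\tau_{\ge1}\THH(T)$.
\item\label{it:loc} $\THH$ commutes with filtered colimits. If $T\to T'$ satisfies $T'\otimes_TT'\simeq T'$, then $\THH(T')\simeq\THH(T)\otimes_TT'$. In particular, a quasi-coherent algebra $\cS$ on a scheme has an associated quasi-coherent complex $\Theta(\cS)$.
\item\label{it:perf} We have $\THH_*(k)=k[u]$ with $|u|=2$, and $\THH(T)\simeq T\otimes\THH(k)$ for every perfect $k$-algebra $T$ \cite[Thm.~6.1]{BMS2}.
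\item\label{it:fub} For modules $M,M'$ over $T_1\otimes_\Sph T_2$ there is a natural equivalence
\[ M\otimes_{T_1\otimes_\Sph T_2}M'\simeq\THH(T_1,M\otimes_{T_2}M'). \]
\end{enumerate}
\end{notation}

\begin{construction}\label{con:trace}
Let $N$ be a perfect complex over a ring $T$, with dual $N^\vee$. Applying $\THH(T,-)$ to the evaluation map $N\otimes_\Sph N^\vee\to T$ gives a $T$-linear \emph{trace map}
\[ \tau_N\colon N\otimes_TN^\vee\longrightarrow\THH(T). \]
We write $\bar\tau_N$ for its component in $\Theta(T)$. The construction is compatible with base change and with shifts, and so makes sense on schemes. For a map $N\to N'$, the two maps $N\otimes_TN'^\vee\to\THH(T)$ induced by $\tau_N$ and $\tau_{N'}$ agree, since both come from the same pairing $N\otimes_\Sph N'^\vee\to T$. We refer to this as \emph{cyclicity}.
\end{construction}

\begin{notation}\label{not:poly}
Given $n$, we abbreviate $x=(x_1,\dots,x_n)$ and put $\Lambda=\Sph[x]=\Sigma^\infty_+\NN^n$, so that $T[x]=T\otimes_\Sph\Lambda$. Let $E=H^n_{(x)}(k[x])$. We identify $E$ with the $\ZZ^n$-graded dual of $k[x]$, and write $e$ for the generator of its socle, which lies in degree $0$. Thus
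\begin{equation}\label{eq:E}
E=\colim_\nu k[x]/(x_1^\nu,\dots,x_n^\nu),
\end{equation}
and $e$ is represented by $(x_1\cdots x_n)^{\nu-1}$ in the $\nu$-th term.

Let $T$ be a $k$-algebra and let $N$ be a $\ZZ^n$-graded $T[x]$-module whose graded pieces are finite free over $T$ and almost all zero. Put $N^*=\Hom_T(N,T)$. Evaluation extends uniquely to a graded $T[x]$-bilinear pairing $N\times N^*\to T\otimes E$. By Notation~\ref{not:thh}\ref{it:fub} we get a map
\[ \tr\colon N\otimes_{T[x]}N^*\simeq\THH(T,N\otimes_\Lambda N^*)\longrightarrow\THH(T,T\otimes E)=\THH(T)\otimes E. \]
\end{notation}

The next result says that every class in $\THH$ is a trace of commuting matrices. Its first step is the description of $\THH$ due to Pirashvili--Waldhausen \cite{PW}.

\begin{proposition}\label{prop:matrices}
Let $T$ be a $k$-algebra and $\xi\in\THH_j(T)$. For every sufficiently large $n$, there are a module $N$ as in Notation~\ref{not:poly} and a class $\phi\in\pi_j(N\otimes_{T[x]}N^*)$ with $\tr(\phi)=\xi\otimes e$.
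\end{proposition}

\begin{proof}
For a category $\cI$, let $\Tw(\cI)$ be the category whose objects are the arrows $i\to i'$ of $\cI$. A morphism from $i_1\to i_1'$ to $i_2\to i_2'$ is a factorization $i_1\to i_2\to i_2'\to i_1'$ of the first arrow. The source functor $\Tw(\cI)\to\cI$ is a cartesian fibration with weakly contractible fibers, and hence is cofinal \cite[Lem.~4.1.3.2]{HTT}.

\emph{Step 1.} Let $\cP$ be the ordinary category of the modules $T^r$, $r\ge0$. The restricted Yoneda functor $D(T)\to\Fun(\cP^{\mathrm{op}},\mathrm{Sp})$ is fully faithful, with image the functors that preserve finite products \cite[\S~C.1.5]{SAG}. The counit of its adjunction at the object $T$ is therefore an equivalence
\begin{equation}\label{eq:coend}
\colim_{(P\to P')\in\Tw(\cP)}P\otimes_\Sph P'^\vee\xrightarrow{\ \sim\ }T.
\end{equation}
It is given by evaluation, so it is a map of bimodules. Applying $\THH(T,-)$ gives
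\[ \THH(T)\simeq\colim_{(P\to P')\in\Tw(\cP)}P\otimes_TP'^\vee. \]
We say that a functor $\cI\to\Tw(\cP)$ \emph{carries} $\xi$ if $\xi$ lifts to the colimit over $\cI$.

\emph{Step 2.} There is a cofinal functor from a poset to $\Tw(\cP)$ \cite[Var.~4.2.3.15]{HTT}. Every poset in turn receives a cofinal functor from its poset of nonempty finite chains, which sends a chain to its maximum. Homotopy groups commute with filtered colimits, so $\xi$ is carried by a functor
\[ Q\to\Tw(\cP),\qquad \sigma\mapsto(P_\sigma\to P'_\sigma), \]
where $Q$ is the poset of nonempty faces of a finite simplicial complex.

Put $Y=\Tw(Q)\times\{0<1\}$ and define a functor $N\colon Y\to\cP$ by
\[ N(\sigma\subset\sigma',0)=P_\sigma,\qquad N(\sigma\subset\sigma',1)=P'_{\sigma'}, \]
where the map from the first to the second is $P_\sigma\to P_{\sigma'}\to P'_{\sigma'}$. We claim that $\Tw(Y)\to\Tw(\cP)$ carries $\xi$.

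An object of $\Tw(\Tw(Q))$ is a relation $y_1\le y_2$ with $y_i=(\sigma_i\subset\sigma_i')$, that is, a chain $\sigma_1\subset\sigma_2\subset\sigma_2'\subset\sigma_1'$. Send it to $((y_1,0)\le(y_2,1))\in\Tw(Y)$. Its image in $\Tw(\cP)$ is $P_{\sigma_1}\to P'_{\sigma_2'}$, which receives a natural morphism from $P_{\sigma_1}\to P'_{\sigma_1}$. The functor $\Tw(\Tw(Q))\to Q$ given by $\sigma_1$ is a composite of two source functors, so it is cofinal. The claim follows.

\emph{Step 3.} Let $V$ be the vertex set of the simplicial complex. Using indicator functions, embed $Y$ as a subposet of $\ZZ^V\times\ZZ^V\times\ZZ$ by
\[ (\sigma\subset\sigma',\varepsilon)\longmapsto(1_\sigma,-1_{\sigma'},\varepsilon). \]
Appending zeros gives an embedding in $\ZZ^n$ for every $n\ge2|V|+1$. Every element of $\ZZ^n$ lying between two elements of $Y$ belongs to $Y$. Hence $N$ extends by zero to a functor $\ZZ^n\to\cP$, which is the same as a graded $T[x]$-module of the required kind.

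Comparing bar constructions, the degree $0$ part of $N\otimes_\Lambda N^*$ is the colimit of $N_\alpha\otimes_\Sph N_{\alpha'}^\vee$ over $(\alpha\le\alpha')\in\Tw(\ZZ^n)$. Its pairing into $T\otimes e$ agrees with the map induced by \eqref{eq:coend}; this can be checked on $\pi_0$, because the source is connective and the target is discrete. Since $\Tw(\ZZ^n)\to\Tw(\cP)$ carries $\xi$, the class $\xi\otimes e$ is in the image of $\tr$.
\end{proof}

The first consequence is a weak form of Theorem~\ref{thmB}, in which the multiplier is a function on the cover instead of a constant.

\begin{corollary}\label{cor:socle}
Let $T$ be a $k$-algebra and $\xi\in\THH_j(T)$ with $j>0$. There are an $\NN$-graded ring $H$ with $H_0=T$ and all $H_d$ finite free over $T$, and a homogeneous element $s$ of positive degree, such that $s$ is part of a $T$-basis, $sH_{>0}=0$, and $s\xi=0$ in $\THH_j(H)$.
\end{corollary}

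\begin{proof}
Take $N$ and $\phi$ as in Proposition~\ref{prop:matrices}. For $c\gg0$, the pairing takes values in the submodule $E'\subset T\otimes E$ spanned by the elements of total degree $\ge-c$. Form the $T[x]$-algebra
\[ H'=T[x]\oplus N\oplus N^*\oplus E', \]
in which the only nonzero product among the last three summands is the pairing $N\times N^*\to E'$. Grade it by total degree, shifted by $c$ on $N$ and $N^*$ and by $2c$ on $E'$. For large $c$, these three summands lie in positive degrees. Put
\[ H=H'\otimes_{k[x]}k[x^{1/p}],\qquad s=e\cdot(x_1\cdots x_n)^{(p-1)/p}, \]
and multiply all degrees by $p$. The conditions on $H$ and $s$ are clear except for the last one, and for that it suffices to show that $e\xi=0$ in $\THH_j(H)$.

The inclusions of $N$ and $N^*$ in $H$ send $\phi$ to a class in the upper left corner of the commutative square
\[ \begin{tikzcd}
H\otimes_{T\otimes_\Sph\Lambda}H\ar[r]\ar[d]&H\otimes_{T\otimes_\Sph H}H\simeq\THH(T,H)\ar[d]\\
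H\otimes_{H\otimes_\Sph\Lambda}H\simeq\THH(\Lambda,H)\ar[r]&H\otimes_{H\otimes_\Sph H}H\simeq\THH(H).
\end{tikzcd} \]
Its image in the upper right corner is the image of $\tr(\phi)$, so its image in $\THH_j(H)$ is $e\xi$. The bottom map factors through $\THH(\Lambda,H)\to\THH(\Sph[x^{1/p}],H)$. On $\pi_j$ the latter is the map
\[ \Omega^j_{k[x]}\otimes_{k[x]}H\longrightarrow\Omega^j_{k[x^{1/p}]}\otimes_{k[x^{1/p}]}H, \]
which vanishes for $j>0$.
\end{proof}

For the second consequence we pass from modules to their syzygy bundles, as in the work of Horrocks \cite{Hor}. Let $U=\Spec T[x]\smallsetminus V(x)$. For every $M\in D(T[x])$, the local cohomology sequence takes the form
\begin{equation}\label{eq:boundary}
H^{n-1-j}(U,M)\xrightarrow{\ \partial\ }\pi_j(M\otimes_{k[x]}E)\longrightarrow H^{n-j}(M).
\end{equation}

\begin{corollary}\label{cor:bundle}
Let $T$ be a $k$-algebra and $0\ne\xi\in\THH_j(T)$ with $j>0$. For some $n\ge3$, there are a perfect $T[x]$-module $\cE$ and a class $\psi\in H^{n-1-j}(U,\End\cE)$ with the following properties.
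\begin{enumerate}[\upshape(1)]
\item $\cE|_U$ is a vector bundle of constant positive rank with trivial determinant.
\item The image of $\bar\tau_\cE(\partial\psi)$ in $\pi_j\bigl(\Theta(T[x^{1/p}])\otimes_{k[x]}E\bigr)$ is $\xi\otimes e$.
\end{enumerate}
\end{corollary}

\begin{proof}
Take $N$ and $\phi$ as in Proposition~\ref{prop:matrices}, with $n\ge2j+1$. The Koszul resolution of the diagonal gives a resolution $K_n\to\dots\to K_0$ of $N$ by finite free $T[x]$-modules. So $N$ is perfect, and
\[ N^*\simeq\RHom_{T[x]}(N,T\otimes E)\simeq N^\vee\otimes_{k[x]}E. \]
We may therefore apply the trace map $\tau_N$ of the ring $T[x]$ to $\phi$. We obtain a class in
\[ \pi_*\bigl(\THH(T[x])\otimes_{k[x]}E\bigr)=\THH_*(T)\otimes\wedge^*(dx_1,\dots,dx_n)\otimes E. \]
Performing Construction~\ref{con:trace} over $\Lambda$ instead of $\Sph$ amounts to composing $\tau_N$ with the map $\THH(T[x])\to\THH(T)[x]$ that kills the $dx_i$. After tensoring with $E$, the resulting map is $\tr$. Hence $\tau_N(\phi)\equiv\xi\otimes e$ modulo the $dx_i$, and the two classes become equal over $T[x^{1/p}]$.

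Put $m=j+1$ and let $\cE$ be the image of $K_m\to K_{m-1}$. The complex $K_\bullet$ is exact on $U$, which gives (1). There is a triangle
\[ K_{<m}\longrightarrow N\longrightarrow\cE[m], \]
where $K_{<m}$ is the stupid truncation. As the $x_i$ act nilpotently on $N$, we have $N\otimes_{k[x]}E\simeq N[n]$, so $\phi$ is a map $N\to N[n-j]$. Its restriction to $K_{<m}$ vanishes since $n-j\ge m$. Thus $\phi$ factors through $\cE[m]$. By cyclicity, $\tau_N(\phi)=\tau_\cE(\phi')$ for some
\[ \phi'\in\pi_j\bigl(\cE\otimes_{T[x]}\cE^\vee\otimes_{k[x]}E\bigr). \]
Finally, $\cE$ has projective dimension at most $n-m<n-j$, so $\Ext^{n-j}(\cE,\cE)=0$. By \eqref{eq:boundary}, $\phi'=\partial\psi$ for some $\psi$.
\end{proof}

\section{Filtered algebras over Grassmannians}

The goal of this section is Proposition~\ref{prop:universal}, which kills a constant multiple of the trace map of the tautological bundle on a Grassmannian.

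\subsection{Killing classes in filtered rings}

\begin{definition}
A \emph{filtered ring} is a ring $F$ with a decreasing family of ideals $\Fil^\lambda F$, $\lambda\in\QQ$, such that $\Fil^0F=F$, such that $\Fil^\lambda\cdot\Fil^\mu\subset\Fil^{\lambda+\mu}$, and such that $\Fil^\lambda=\Fil^{\lceil m\lambda\rceil/m}$ for some fixed integer $m\ge1$. It is \emph{bounded} if $\Fil^\lambda F=0$ for $\lambda\gg0$. We put $\gr^\lambda F=\Fil^\lambda F/\Fil^{>\lambda}F$.
\end{definition}

Nilpotent extensions can kill the cotangent complex, as in Gabber's example of a nonreduced $\FF_p$-algebra with trivial cotangent complex \cite{Bha}. The next proposition is in the same spirit. The extension it produces need not be flat, but its graded pieces are under control.

\begin{proposition}\label{prop:filtered}
Let $F$ be a bounded filtered $k$-algebra. Let $j>0$ and let $\xi\in\THH_j(F)$ have zero image in $\THH_j(\gr^0F)$. Put $A=k[a]/(a^p)$. Then there is a map of bounded filtered rings $F\otimes A\to G$ such that:
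\begin{enumerate}[\upshape(1)]
\item it is an isomorphism on $\gr^0$ and injective on every $\gr^\lambda$;
\item its cokernel on $\gr^\lambda$ is a finite direct sum of $(\gr^0F\otimes A)$-modules of the form $\gr^\mu F\otimes A$;
\item $a\xi=0$ in $\THH_j(G)$.
\end{enumerate}
\end{proposition}

\begin{proof}
After rescaling the indices, we may assume that $\Fil^\lambda F=\Fil^{\lceil\lambda\rceil}F$ and $\Fil^{>D}F=0$.

\emph{Step 1: we make $\xi$ divisible by an element of positive filtration.} Consider the Rees algebra
\[ F_\infty=\bigoplus_{\nu\in\ZZ[1/p]}\Fil^{-\nu}F\cdot\beta^\nu. \]
It is the base change of the usual Rees algebra along $k[\beta]\to V=k[\beta^{1/p^\infty}]$. In particular it is flat over $V$, and $F_\infty/\mathfrak mF_\infty=\gr F$ for $\mathfrak m=(\beta^{1/p^\infty})$. The ideal $\mathfrak m$ is flat and idempotent, so Notation~\ref{not:thh}\ref{it:loc} gives a fiber sequence
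\[ \THH(F_\infty)\otimes_V\mathfrak m\longrightarrow\THH(F_\infty)\longrightarrow\THH(\gr F). \]
The composite $F=F\beta^0\to F_\infty\to\gr F$ factors through $\gr^0F$. Hence $\xi=\gamma\xi'$ in $\THH_j(F_\infty)$ for some $\xi'$ and some positive power $\gamma$ of $\beta$. This equation already holds over the subring $F_1\subset F_\infty$ in which $\nu\in p^{-l}\ZZ$, for some $l$.

Filter $F_1$ by placing $\Fil^dF\cdot\beta^\nu$ in filtration $d+\nu/2$, for integers $d\ge\max(0,-\nu)$. Then
\begin{equation}\label{eq:rees}
\gr F_1=\bigoplus_{d\ge0,\ \nu\ge-d}\gr^dF\cdot\beta^\nu,
\end{equation}
with the indicated summand in degree $d+\nu/2$. Each bounded range of degrees contains finitely many summands, and degree $0$ contains only $\gr^0F$. The summands with $\nu=0$ form $\gr F$. The element $\gamma$ lies in $\Fil^\epsilon F_1$ for some rational $\epsilon>0$.

\emph{Step 2: we kill $a\gamma\xi'$.} Apply Corollary~\ref{cor:socle} to $F_1$ and $\xi'$ to get $H$ and $s$. Rescale the grading of $H$ so that $s$ has degree $\epsilon$. Let $H^{(r)}$ be the tensor product over $F_1$ of $r(p-1)$ copies of $H$, and let $z\in H^{(r)}$ be the sum of the $r(p-1)$ copies of $s$. Then $z^p=0$ and $z\xi'=0$. Put
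\[ G'=(H^{(r)}\otimes A)/(z-a\gamma). \]
In $\THH_j(G')$ we have $a\xi=a\gamma\xi'=z\xi'=0$. Filter $H^{(r)}$ by the ideals $\sum_d\Fil^{\lambda-d}F_1\cdot H^{(r)}_d$, give $G'$ the induced quotient filtration, and put $G=G'/\Fil^{>D}G'$. This ring satisfies (3).

\emph{Step 3: for large $r$, it satisfies \textup{(1)} and \textup{(2)}.} Let $C=k[z]/(z^p)$, viewed as a graded Hopf algebra with $z$ primitive. Let $z$ act on $H$ by multiplication by $s$. Choosing a homogeneous basis of $H$ that contains $1$ and $s$, we can write $H=F_1\otimes K$ for a graded $C$-module $K$ with $K_0=k$. Then $H^{(r)}=F_1\otimes K^{\otimes r(p-1)}$ as a module over $F_1\otimes C$.

In $K^{\otimes(p-1)}$ we have $z^{p-1}\cdot1=(p-1)!\,s^{\otimes(p-1)}\ne0$. So $1$ generates a free $C$-module, which splits off because $C$ is self-injective. Thus
\[ K^{\otimes(p-1)}=C\oplus K', \]
where $K'$ lies in degrees $\ge\delta$ for some $\delta>0$. Over a Hopf algebra, the tensor product of a free module with any module is free. Hence $K^{\otimes r(p-1)}$ is the direct sum of $K'^{\otimes r}$ and a free $C$-module. The latter has a homogeneous basis $(b_i)$, consisting of $1$ and of elements of positive degree, with finitely many elements in each bounded range of degrees.

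Choose $r$ with $r\delta>D$. The summand of $G'$ coming from $K'^{\otimes r}$ then lies in $\Fil^{>D}G'$. Since $(a\gamma)^p=0$, the summand coming from $Cb_i$ is $(F_1\otimes A)b_i$. Since $z$ has degree $\epsilon$ and $\gamma\in\Fil^\epsilon F_1$, its filtration is that of $F_1\otimes A$, shifted by $\deg b_i$. For $\lambda\le D$ we conclude that
\[ \gr^\lambda G=\bigoplus_i\bigl(\gr^{\lambda-\deg b_i}F_1\otimes A\bigr)b_i. \]
Together with \eqref{eq:rees}, this proves (1) and (2).
\end{proof}

\subsection{Admissible algebras}

\begin{notation}
Let $X$ be a Grassmannian of positive dimension over $k$, with tautological quotient bundle $\cQ$ and Pl\"ucker embedding $X\subset\PP$. Let $Z\to X$ be the punctured affine cone, which parametrizes trivializations of $\det\cQ$. Put $R=\Gamma(Z,\cO_Z)$. If $t\in R$ is a nonempty product of Pl\"ucker coordinates, then the open set $Z_t=\Spec R[1/t]$ is affine and $\cQ$ is trivial on it.

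For a power $q$ of $p$, let $X_q\to X$ denote the $q$-th power Frobenius, and put $Z_q=Z\times_XX_q$. This is a $\mathbf G_m$-torsor over $X_q$, so it is smooth over $k$. We regard $\cO_{Z_q}$ as a sheaf of $\cO_Z$-algebras.
\end{notation}

\begin{definition}
Fix $q$, and let $A$ be a nonzero finite $k$-algebra. An \emph{admissible algebra over $A$} is a sheaf $\cS$ of $(\cO_Z\otimes A)$-algebras with a bounded filtration by quasi-coherent ideals such that:
\begin{enumerate}[(i)]
\item $\cS$ is globally free of finite rank over $\cO_Z\otimes A$;
\item $\gr^0\cS=\cO_{Z_q}\otimes A$, and every $\gr^\lambda\cS$ is locally free over $\gr^0\cS$.
\end{enumerate}
Maps of admissible algebras are filtered algebra maps which are the identity on $\gr^0$. Admissible algebras are stable under base change in $A$.
\end{definition}

\begin{example}\label{ex:first}
Let $\cI$ be the ideal sheaf of $X\subset\PP$, and let $\varphi$ be the $q$-th power Frobenius of $\PP$. Sorting monomials by their exponents modulo $q$ shows that $\varphi_*\cO_\PP$ is a direct sum of line bundles $\cO(i)$. Its pullback $\cS$ to $Z$ is therefore free. We have $\varphi_*\cO_\PP|_X=\varphi_*(\cO_\PP/\cI^{[q]})$, and we filter this algebra by the powers of $\cI$. Since $\cI$ is locally generated by a regular sequence, the graded pieces are locally free over $\cO_{X_q}$. So $\cS$ is admissible over $k$.
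\end{example}

The following lemma supplies the modules with which we enlarge admissible algebras.

\begin{lemma}\label{lem:steinberg}
There is a vector bundle $\cV$ of positive rank on $Z_q$ which is globally free as an $\cO_Z$-module.
\end{lemma}

\begin{proof}
Let $\pi\colon\mathrm{Fl}\to X$ be the projection from the variety of complete flags, and write $\varphi$ for the $q$-th power Frobenius of either variety. By a theorem of Andersen \cite{And} and Haboush \cite{Hab}, the line bundle $\cL$ of weight $(q-1)\rho$ on $\mathrm{Fl}$ satisfies $\varphi_*\cL\simeq\mathrm{St}\otimes\cO_{\mathrm{Fl}}$, where $\mathrm{St}$ is the Steinberg module; see also \cite[\S~II.3.19]{Jan}. The sheaf $\pi_*\cL$ is homogeneous, hence locally free, and
\[ \varphi_*\pi_*\cL=\pi_*\varphi_*\cL\simeq\mathrm{St}\otimes\cO_X. \]
View $\pi_*\cL$ as a bundle on $X_q$, and let $\cV$ be its pullback to $Z_q$.
\end{proof}

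\begin{lemma}\label{lem:lattice}
Let $\cS$ be admissible over $A$, let $t$ be a nonempty product of Pl\"ucker coordinates, and put $F=\Gamma(Z_t,\cS)$. Let $F\to G$ be a map of bounded filtered rings which is an isomorphism on $\gr^0$. Assume that each map $\gr^\lambda F\to\gr^\lambda G$ is injective, with cokernel finite projective over $\gr^0F$. Then there is a map $\cS\to\cS'$ of admissible algebras over $A$ such that $F\to\Gamma(Z_t,\cS')$ factors through $G$.
\end{lemma}

\begin{proof}
Rescale the indices so that all filtrations jump only at the integers $0,\dots,D$. Put $S=\Gamma(Z,\cS)$ and $M=\Gamma(Z_q,\cV)\otimes A$. Both are finite free over $R\otimes A$. For $y\in S$, let $\bar y\in\Gamma(Z_q,\cO)\otimes A$ be its image in $\gr^0$; it acts on $M$.

The $\gr^0F$-module $M[1/t]$ is finite projective of positive rank. So every finite projective $\gr^0F$-module is a summand of a finite sum of copies of it. We may enlarge $G$ by a trivial square-zero extension by $\gr^0F$-modules placed in positive filtration degrees. In this way we arrange that
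\[ \gr^dG/\gr^dF\simeq M_d[1/t]\qquad(1\le d\le D), \]
where $M_d$ is a finite sum of copies of $M$. Choose $(R[1/t]\otimes A)$-linear lifts $\iota_d\colon M_d[1/t]\to\Fil^dG$. Then
\begin{equation}\label{eq:split}
\Fil^dG=\Fil^dF\oplus\bigoplus_{d'\ge d}\iota_{d'}(M_{d'}[1/t]).
\end{equation}

For $y\in S$, $m\in M_d$ and $m'\in M_{d'}$, the two elements
\[ y\,\iota_d(m)-\iota_d(\bar ym)\qquad\text{and}\qquad\iota_d(m)\,\iota_{d'}(m') \]
lie in $F\oplus\bigoplus_{d''>d}\iota_{d''}(M_{d''}[1/t])$. They depend bilinearly over $R\otimes A$ on elements of finitely generated modules. Hence there is a single $\nu$ such that multiplication by $t^\nu$ moves all of them into $S\oplus\bigoplus_{d''>d}\iota_{d''}(M_{d''})$. It follows that
\[ S'=S\oplus\bigoplus_{d=1}^Dt^{\nu(D+1-d)}\iota_d(M_d) \]
is a subring of $G$. It is finite free over $R\otimes A$, and $S'[1/t]=G$.

Let $\cS'=S'\otimes_R\cO_Z$. Define $\Fil^d\cS'$ as the direct sum of $\Fil^d\cS$ and the summands indexed by $d'\ge d$. The graded pieces of $\cS$ have no $t$-torsion, so by \eqref{eq:split} a local section of $\cS'$ lies in $\Fil^d\cS'$ exactly when its restriction over $Z_t$ lies in the subsheaf defined by $\Fil^dG$. The filtration is therefore multiplicative. We have $\gr^0\cS'=\gr^0\cS$. For $d>0$, the $\gr^0\cS$-module $\gr^d\cS'$ is an extension of a sum of copies of $\cV\otimes A$ by $\gr^d\cS$; the module structure on the quotient can be identified after inverting $t$. So $\gr^d\cS'$ is locally free, and $\cS'$ is admissible.
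\end{proof}

\begin{proposition}\label{prop:universal}
For some $q$, there are a finite $k$-algebra $A$, a nonzero element $a\in A$ and an admissible algebra $\cS$ over $A$ such that the composite
\[ \End(\cQ)|_Z\xrightarrow{\ \bar\tau_\cQ\ }\Theta(\cO_Z)\longrightarrow\Theta(\cS)\xrightarrow{\ a\ }\Theta(\cS) \]
is null as a map of quasi-coherent complexes on $Z$.
\end{proposition}

\begin{proof}
We first choose $q$. Apply Corollary~\ref{cor:socle} to $u\in\THH_2(k)$ and truncate the resulting graded ring above the degree of $s$. This gives a finite $k$-algebra $A_0$ and a nonzero $a_0\in A_0$ with $a_0u=0$. The $k$-linear map $a_0\colon\Theta(k)\to\Theta(A_0)$ is zero on homotopy groups, hence null.

Let $X_\infty$ be the perfection of $X$. By Notation~\ref{not:thh}\ref{it:perf}, we have $\Theta(\cO_{X_\infty})\simeq\cO_{X_\infty}\otimes\Theta(k)$. So the map $a_0\colon\Theta(\cO_{X_\infty})\to\Theta(\cO_{X_\infty}\otimes A_0)$ is null. Since $\End(\cQ)$ is a compact object of the derived category of $X$, the map $a_0\bar\tau_\cQ$ already becomes null in $\Theta(\cO_{X_q}\otimes A_0)$ for some $q$. We fix this $q$.

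For an admissible algebra $\cS$ over $A$, put
\[ \cF_\cS=\fib\bigl(\Theta(\cS)\to\Theta(\gr^0\cS)\bigr). \]
Over an affine open $Z_t$, the map $\cS\to\gr^0\cS=\cO_{Z_q}\otimes A$ has a section as a map of rings, because its kernel is nilpotent and $Z_q$ is smooth. Therefore $\pi_c\cF_\cS(Z_t)$ vanishes for $c\le0$. For $c>0$ it is the kernel of
\[ \THH_c(\Gamma(Z_t,\cS))\longrightarrow\THH_c(\Gamma(Z_t,\gr^0\cS)). \]
Proposition~\ref{prop:filtered} and Lemma~\ref{lem:lattice} now give the following statement.
\begin{itemize}
\item[$(*)$] Let $\xi\in\pi_c\cF_\cS(Z_t)$ and $A'=A[a']/(a'^p)$. There is a map $\cS\otimes_AA'\to\cS'$ of admissible algebras over $A'$ such that $a'\xi=0$ in $\pi_c\cF_{\cS'}(Z_t)$.
\end{itemize}

Start with the base change $\cS$ of Example~\ref{ex:first} to $A_0$. By the choice of $q$, the map $a_0\bar\tau_\cQ$ lifts to a class
\[ \zeta\in\pi_0\RHom_Z(\End(\cQ),\cF_\cS). \]
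The \v{C}ech complex of the cover of $Z$ by Pl\"ucker charts puts a finite filtration on this spectrum. As $\cQ$ is trivial on the charts, the $c$-th graded piece is a finite sum of spectra $\cF_\cS(Z_t)[-c]$. Suppose that $\zeta$ lifts to the $c$-th step of the filtration. The obstruction to lifting it one step further consists of finitely many elements of groups $\pi_c\cF_\cS(Z_t)$. We apply $(*)$ to each of them in turn, each time replacing $\cS$ by $\cS'$ and $\zeta$ by $a'\zeta$. After this, $\zeta$ lifts to the next step.

After finitely many applications of $(*)$ we reach an admissible algebra over a ring
\[ A=A_0[a_1,\dots,a_h]/(a_1^p,\dots,a_h^p) \]
for which the image of $a_1\cdots a_h\zeta$ is zero. The element $a=a_0a_1\cdots a_h$ is nonzero and has the required property.
\end{proof}

\section{The question of Bhatt--Morrow--Scholze}

We now combine the results of the previous two sections.

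\begin{proof}[Proof of Theorem~\ref{thmB}]
We may assume that $\xi\ne0$. Take $n$, $\cE$ and $\psi$ as in Corollary~\ref{cor:bundle}. The bundle $\cE|_U$ has trivial determinant and is a quotient of a trivial bundle of larger rank. So for a suitable Grassmannian there is a map $g\colon U\to Z$ with $g^*\cQ\simeq\cE|_U$.

Let $A$, $a$ and $\cS$ be as in Proposition~\ref{prop:universal}, and put $T_1=\Gamma(U,g^*\cS)$. The algebra $g^*\cS$ is globally free over $\cO_U\otimes A$, and $\Gamma(U,\cO_U)=T[x]$ because $n\ge2$. Hence $T_1$ is a free cover of $T[x]\otimes A$ whose restriction to $U$ is $g^*\cS$.

Trace maps are compatible with base change. Consequently, the $T[x]$-linear map
\[ a\bar\tau_\cE\colon\cE\otimes_{T[x]}\cE^\vee\longrightarrow\Theta(T_1) \]
is null on $U$. By naturality of \eqref{eq:boundary}, it kills $\partial\psi$. Put $T_2=T_1\otimes_{k[x]}k[x^{1/p}]$, which is again a free cover of $T[x]\otimes A$. Corollary~\ref{cor:bundle}(2) gives
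\[ a\xi\otimes e=0\quad\text{in}\quad\pi_j\bigl(\THH(T_2)\otimes_{k[x]}E\bigr). \]
By \eqref{eq:E}, there is a $\nu$ such that $a(x_1\cdots x_n)^{\nu-1}\xi$ vanishes in
\[ \pi_j\bigl(\THH(T_2)\otimes_{k[x]}k[x]/(x_1^\nu,\dots,x_n^\nu)\bigr). \]
It then also vanishes in $\THH_j(T')$, where $T'=T_2/(x_1^\nu,\dots,x_n^\nu)$. The ring $T'$ is a free cover of $T\otimes A'$ for the finite $k$-algebra $A'=A[x]/(x_1^\nu,\dots,x_n^\nu)$, and the element $a(x_1\cdots x_n)^{\nu-1}$ of $A'$ is nonzero. This proves the theorem.
\end{proof}

To absorb all the constants at once, we use a flat module of the type introduced by Bass \cite{Bass}.

\begin{construction}\label{con:module}
Let $(A_i,a_i)_{i\ge0}$ be a list of the pairs consisting of a finite $k$-algebra and a nonzero element of it, in which each isomorphism class occurs infinitely often. Put
\[ A_\infty=\bigotimes_{i\ge0}A_i,\qquad W=\colim\bigl(A_\infty\xrightarrow{a_0}A_\infty\xrightarrow{a_1}A_\infty\xrightarrow{a_2}\cdots\bigr). \]
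The module $W$ is flat. It is generated by elements $w_i$, $i\ge0$, which satisfy $w_i=a_iw_{i+1}$. All the products $a_0a_1\cdots a_i$ are nonzero, so $w_0\ne0$.
\end{construction}

\begin{proposition}\label{prop:module}
Let $T$ be an $A_\infty$-algebra and $j>0$. Every element of $\THH_j(T)\otimes_{A_\infty}W$ vanishes on some free cover of $T$. In particular, all fppf homotopy sheaves of the presheaf $\Theta(-)\otimes_{A_\infty}W$ are zero.
\end{proposition}

\begin{proof}
Every element has the form $\xi\otimes w_i$. Apply Theorem~\ref{thmB} to $\xi$ to get $A$, $a$ and $T\otimes A\to T'$. Choose $l\ge i$ with $(A_l,a_l)\simeq(A,a)$. The base change of $T'$ along the multiplication map $T\otimes A_l\to T$ is a free cover of $T$ on which $a_l\xi$ vanishes. Since $w_i\in a_lW$, the element $\xi\otimes w_i$ vanishes on it as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Choose a prime $p$ which is not invertible in $B$. Let $A_\infty\oplus W$ be the trivial square-zero extension, and put
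\[ B'=B/p\otimes(A_\infty\oplus W),\qquad T=B'[y_1,\dots,y_w]. \]
It suffices to show that our functors are not hypersheaves on $T$-algebras, for either of the two topologies.

Since $W\subset T$, multiplication defines a map of presheaves
\[ \mu\colon\Theta(-)\otimes_{A_\infty}W\longrightarrow\Theta(-) \]
on $T$-algebras. Its source has vanishing homotopy sheaves by Proposition~\ref{prop:module}. So for every map from $\Theta$ to a hypersheaf $\cF$, the composite with $\mu$ is null. In particular, such a map kills the class
\[ w_0\,dy_1=\mu(dy_1\otimes w_0)\in\pi_1\Theta(T). \]

Now consider the natural maps
\[ \Theta\longrightarrow\THH\longrightarrow\HH(-/B)\longrightarrow L_{-/B}[1]\xrightarrow{\ \wedge\,dy_2\wedge\dots\wedge dy_w\ }\wedge^wL_{-/B}[1]. \]
The third one is the projection to $\tau_{\ge1}\HH(-/B)$, followed by the map to the first graded piece of the Hochschild--Kostant--Rosenberg filtration. The composite sends $w_0\,dy_1$ to the form $w_0\,dy_1\wedge\dots\wedge dy_w$. This form is nonzero, since its image in $\Omega^w_{T/B'}\simeq T$ is $w_0\ne0$. Hence none of $\THH$, $\HH(-/B)$ and $\wedge^wL_{-/B}$ is a hypersheaf.

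Finally, on $k$-algebras $\THH$ is the cofiber of multiplication by a class $v\in\pi_{-2}\TC^-(k)$ on $\TC^-$ \cite[Thm.~6.7]{BMS2}. Hypersheaves are closed under cofibers, so $\TC^-$ is not a hypersheaf either.
\end{proof}

\begin{corollary}
Let $\cF$ be one of the fpqc sheaves of Theorem~\ref{thmA}. The map $\cF\to\lim_n\tau_{\le n}\cF$ to the limit of its Postnikov tower of fpqc sheaves is an isomorphism on all homotopy sheaves, but it is not an equivalence.
\end{corollary}

\begin{proof}
Hypersheaves of spectra on a replete topos form a left complete $\infty$-category by \cite{MR}. The target is therefore the hypercompletion of $\cF$, which gives the first assertion. The second is Theorem~\ref{thmA}.
\end{proof}

\end{document}
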